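\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Stable Pulses and Their Widths in Uncompressed Periodic Granular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compression pulses in periodic granular chains without precompression, in which the contact force is the $k$th power of the overlap. For $k$ close to $1$, we prove that dimer chains of every mass ratio, and a class of chains with longer cells, carry a family of nearly Gaussian pulses that attracts nearby initial states and survives for longer than any power of $1/(k-1)$. The proof allows contacts to open. It determines the width and speed of the pulses to all orders in $k-1$. For dimers, we compute the first two terms of the width, which confirm the leading term of the long-wavelength formula of Porter et al.\ and correct the next one. We also obtain an exact width relation for symmetric dimer solitary waves at every $k>1$, including the Hertzian value $3/2$.
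\end{abstract}

\maketitle

A chain of elastic beads that just touch has no linear sound speed, and it transmits impacts as localized compression pulses \cite{nest,review}. In a uniform chain these are exact solitary waves \cite{fw94}. Their width is independent of their amplitude and is set by the exponent $k$ of the contact law, which is $3/2$ for spheres and can be closer to $1$ for other particles (see \cite{jp}). As $k\to1$, the waves broaden and become Gaussian \cite{chat}, and their dynamics is formally governed by a logarithmic Korteweg--de Vries (log-KdV) equation \cite{jp}. The stability of the Gaussian within that equation was studied in \cite{cp,pel}, and the approximation was justified for uniform chains with precompression in \cite{dp}.

Periodic heterogeneity makes the problem harder. Porter et al.\ \cite{porter,porter2} observed robust pulses in dimer chains and derived a formula for their width as a function of the mass ratio. Their long-wavelength approximation (LWA) is formal and comes with no error estimate. Later computations indicated that exact solitary waves occur only at isolated mass ratios and that pulses otherwise radiate \cite{jsv}. The rigorous results that we know of concern periodic waves \cite{bp} or lattices with a nonzero sound speed, for which there are KdV approximations on the KdV time scale \cite{gmwz} and traveling waves with nondecaying ripples \cite{faver,hw}. None of them applies to a pulse that enters an uncompressed heterogeneous chain, where the stiffness vanishes in the tails and arbitrarily small perturbations open contacts.

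The purpose of this paper is to prove a width law for such pulses. We use $k-1$ as the small parameter and place no restriction on the dimer mass ratio. We construct the pulse to all orders and show that actual solutions of the lattice are attracted to it and follow it for times beyond all orders (Theorem 1). We then calculate its width and speed (Theorem 2) and compare them with the LWA. Our proof draws on relative energies \cite{daf}, on weighted norms that discount radiation behind a wave \cite{pw,fp}, and on compactness and virial arguments for KdV equations \cite{mm,martel}. The new ingredients are a grid on which the heterogeneous energy flux has a sharp bound and a weight that controls the open contacts.

\bigskip
{\it Model}. The bead displacements $u_j$, $j\in\mathbb Z$, satisfy
\begin{equation}
m_j\ddot u_j=F_{j-1}-F_j,\qquad F_j=\left[(u_j-u_{j+1})/b_j\right]_+^k ,
\end{equation}
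where $[\cdot]_+$ is the positive part. The masses $m_j>0$ and compliances $b_j>0$ have period $N$ and do not depend on $k$. We choose the unit of time so that both sum to the same number $P$ over a cell. We label beads by even integers and contacts by odd ones, setting $s_{2j}=\dot u_j$, $s_{2j+1}=(u_j-u_{j+1})/b_j$, $\mu_{2j}=m_j$, and $\mu_{2j+1}=b_j$. Then
\begin{equation}
\mu_n\dot s_n=f_{n-1}(s_{n-1})-f_{n+1}(s_{n+1}), \label{chain}
\end{equation}
with $f_n(s)=s$ for even $n$ and $f_n(s)=s_+^k$ for odd $n$. The energy $\sum\mu_nV_n(s_n)$, where $V_n(s)=\int_0^sf_n$, is conserved.

We place node $n$ at a point $x_n$, with $x_{n+1}-x_{n-1}=\mu_n$. The spacings $\Delta_n=x_{n+1}-x_n$ have period $2N$ and sum to $P$ over a cell. The even nodes can still be shifted relative to the odd ones, and exactly one shift gives $\sum_{\rm cell}(-1)^n\Delta_n^2=0$. We make this choice, and we call the chain {\it interlaced} if all $\Delta_n$ are then positive. Define $\gamma$, $\varepsilon$, and $h>0$ by
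\begin{equation}
\gamma=\frac1{6P}\sum_{\rm cell}\Delta_n^3,\qquad \varepsilon=k-1=4\gamma h^2 . \label{gamma}
\end{equation}

For a mirror-symmetric cell, the required grid is the symmetric one. This gives the following examples.

(a) For a $1:1$ dimer with $m_1+m_2=2$ and $b_j=1$, the spacings are $m_1/2$, $m_2/2$, $m_2/2$, $m_1/2$. It is interlaced for every mass ratio $\omega=m_2/m_1$, and $\gamma=(1-3\nu)/6$ with $\nu=\omega/(1+\omega)^2$.

(b) Take $N_1$ heavy beads and one light bead of mass $m_2$, with mean mass $1$ and $b_j=1$. The spacings are $m_2/2+i(1-m_2)/N_1$ for $0\le i\le N_1$, each twice. The chain is interlaced, and $\gamma=[1+(1-m_2)^2(N_1+2)/N_1]/24$.

(c) For a $2:1$ dimer with compliance $b_1$ between its two beads of mass $m_1$, the spacings are $b_1/2$, $m_1-b_1/2$, $m_2/2$, each twice. It is interlaced whenever those beads are the heavier and stiffer ones.

\bigskip
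{\it Theoretical Analysis}. Let $G(X)=e^{-X^2/2}$ and $L=-\partial_X^2+X^2-3$. The two lowest eigenfunctions of $L$ are $G$ and $G'$, with $LG=-2G$ and $LG'=0$. We seek $s_n=\Phi_n(h(x_n-ct))$ with $c=1-\gamma h^2$ and $\Phi_{n+2N}=\Phi_n$. Equation (\ref{chain}) becomes $R_n=0$, where
\begin{equation}
R_n=f_{n+1}(\Phi_{n+1}(X+h\Delta_n))-f_{n-1}(\Phi_{n-1}(X-h\Delta_{n-1}))-ch\mu_n\Phi_n'(X).
\end{equation}
We solve this in formal power series in $h$ with leading term $G$ and coefficients in $\mathcal P$, the space of polynomials times $G$. Because $\Phi^k=\Phi\exp(\varepsilon\log\Phi)$, the coefficients of $R_n$ also lie in $\mathcal P$.

For a smooth function $\chi$, let $(\mathcal A\chi)_n=\chi+h^2\alpha_n\chi''+h^3\beta_n\chi'''$, where the periodic sequences $\alpha_n$ and $\beta_n$ solve
\begin{align*}
\alpha_{n+1}-\alpha_{n-1}&=(\Delta_{n-1}^2-\Delta_n^2)/2,\\
\beta_{n+1}-\beta_{n-1}&=\mu_n(\alpha_n+\gamma)-\Delta_n\alpha_{n+1}-\Delta_{n-1}\alpha_{n-1}-(\Delta_n^3+\Delta_{n-1}^3)/6 .
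\end{align*}
Each equation is solvable if its right-hand side has zero sum and zero alternating sum over a cell. For the first, this is our choice of grid. For the second, the sum vanishes by (\ref{gamma}), and we make the alternating sum vanish by adding a constant to the even $\alpha_n$. Taylor expansion gives
\begin{equation}
(\mathcal A\chi)_{n+1}(X+h\Delta_n)-(\mathcal A\chi)_{n-1}(X-h\Delta_{n-1})=h\mu_n(\mathcal A\chi)_n'+\gamma h^3\mu_n\chi'''+O(h^4). \label{lift}
\end{equation}
Since $G''+G+2G\log G=0$, the choice $\Phi=\mathcal AG$ yields $R_n=2\gamma h^3(-1)^n\mu_n(G\log G)'+O(h^4)$.

Suppose now that $R_n=h^mr_n+O(h^{m+1})$ with $m\ge3$, and that the $O(h)$ term of $\Phi_n$ is independent of $n$. Put $r^\pm=\sum_{\rm cell}(\pm1)^nr_n$. For any $\Phi$, the sums $\sum_{\rm cell}(\pm1)^n\int R_n\,dX$ and $\sum_{\rm cell}\int f_n(\Phi_n)R_n\,dX$ telescope to zero. Hence
\begin{equation}
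\int r^+dX=\int r^-dX=\int Gr^+dX=0. \label{solv}
\end{equation}
We remove $r_n$ in three steps.

(i) If $m=3$, then $r^+=0$ already. If $m\ge4$, adding $h^{m-3}\mathcal A\chi$ to $\Phi$ changes $r_n$ by
\[
\gamma\mu_n\left[-L\chi+2(-1)^n(1+\log G)\chi\right]'.
\]
The other changes in the forces at order $h^m$ are the same at every contact, so they cancel in $R_n$ at that order. Thus $r^+$ changes by $-2P\gamma(L\chi)'$. By (\ref{solv}), $r^+$ is the derivative of an element of $\mathcal P$ that is orthogonal to $G'$. Expanding in Hermite functions gives a $\chi\in\mathcal P$ that removes $r^+$.

(ii) Adding $h^{m-1}(-1)^n\psi$ changes $r_n$ by $-2(-1)^n\mu_n\psi'$. This leaves $r^+$ unchanged. The current $r^-$ has zero integral by (\ref{solv}), so a suitable $\psi\in\mathcal P$ removes it.

(iii) Once $r^\pm=0$, we solve $\psi_{n+1}-\psi_{n-1}=-r_n$ and add $h^m\psi_n$.

By induction, we obtain a formal solution
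\begin{equation}
\Phi_n=G\left(1+hp_{1}+h^2p_{2,n}+h^3p_{3,n}+\cdots\right) \label{series}
\end{equation}
with polynomial $p$'s. If the cell is mirror symmetric, we average the solution of each linear problem above with its mirror image, so that $\Phi$ is symmetric too.

To turn (\ref{series}) into a function, fix an integer $M\ge2$ and let $\ell=\log(1/h)$. Define $\Gamma$ by $\Gamma(0)=0$ and $\Gamma'(X)=\ell\,\Gamma_0(X/\ell)$. Here $\Gamma_0$ is smooth and odd, equals the identity on $[-1,1]$, is constant on $[2,\infty)$, and has slope in $[0,1]$. Then $\Gamma'^2\le2\Gamma$ and $|\Gamma'|\le2\ell$. From now on,
\[
\Phi_n=e^{-\Gamma}\left[1+\Theta(X/\ell)\left(hp_1+\cdots+h^{M+3}p_{M+3,n}\right)\right],
\]
where $\Theta$ is a smooth cutoff that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Uniformly in $X$, we have $\log\Phi_n=-\Gamma+o(1)$ and $(\log\Phi_n)'=-\Gamma'+o(1)$ as $h\to0$. Moreover,
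\begin{equation}
|R_n|\le Ch^{M+4}(1+|X|)^CG\quad(|X|\le\ell/3),\qquad |R_n|\le Ce^{-\Gamma}\quad(|X|>\ell/3). \label{res}
\end{equation}
Constants may depend on the chain and on $M$, but never on $h$.

Next, fix a smooth nondecreasing function $\varpi(p)\ge\max(1,3p/2)$ that equals $1$ for $p\le0$ and $3p/2$ for $p\ge1$. Our weight is
\[
w(X)=\exp\int_0^Xa,\qquad a=\varpi(\Gamma').
\]
It equals $e^X$ for $X\le0$ and a constant times $e^{3\Gamma/2}$ for $X\ge1$.

The scaling symmetry of (\ref{chain}) gives a pulse of amplitude $\lambda$ and speed $c_\lambda=c\lambda^{\varepsilon/2}$. For a path $(\lambda(t),\xi(t))$ of amplitudes and positions, we write
\[
X_n=h(x_n-\xi),\qquad S_n=\lambda^{e_n}\Phi_n(X_n),\qquad y_n=f_n(s_n)-f_n(S_n),\qquad \dot\xi=c_\lambda+\gamma h^2\vartheta,
\]
where $e_n=(k+1)/2$ for even $n$ and $e_n=1$ for odd $n$. Thus $y_n$ is the error in a bead velocity or a contact force, and $\vartheta$ measures the error in the speed. The slow time is $\tau=\gamma h^3t$.

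\medskip
\noindent{\bf Theorem 1.} {\it For each interlaced chain and each $M\ge2$, there are $\delta_0,\kappa,C>0$ with the following property. Let $0<\delta\le\delta_0$, let $h$ be sufficiently small, and suppose that
\begin{equation}
h\sum_n\exp\left[\tfrac34(hx_n)_+^2\right]\left[s_n(0)-G(hx_n)\right]^2\le\delta^2. \label{data}
\end{equation}
Then there is a continuous, piecewise smooth path with $|\lambda-1|\le1/2$ such that
\begin{equation}
\Big(h\sum_nw(X_n)y_n^2\Big)^{1/2}+|\lambda_\tau|+|\vartheta|\le C\left(\delta e^{-\kappa\tau}+h^M\right)\quad\text{for }0\le\tau\le h^{1-M}. \label{main}
\end{equation}}

The radius $\delta_0$ does not shrink as $k\to1$. The data may have open contacts, and they may have compact support, so that the pulse enters a chain at rest.

\bigskip
{\it Energy Estimate}. We prove Theorem 1 with three lemmas. Let $\rho_n=s_n-S_n$, and define
\[
E_n=V_n(s_n)-V_n(S_n)-f_n(S_n)\rho_n,\qquad B_n=y_n-f_n'(S_n)\rho_n,\qquad D=h\sum\mu_nw_nE_n ,
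\]
where $w_n=w(X_n)$ and similarly for other functions of $X$. Let $H=h\sum\mu_nV_n(s_n)$, which tends to $\sqrt\pi$ for Gaussian data as $h\to0$. We assume $H\le2\sqrt\pi$, so that $s_n\le Ch^{-1/2}$. Equation (\ref{chain}) is then globally well posed in $\ell^2$ with the weight $1+w$, which grows at most exponentially. This justifies the summations below.

At a bead, $E=y^2/2$ and $B=0$, and we set $E^+=E$ and $g=0$. At a contact, let $g=(-s)_+$ be the gap, and let $E^+$ and $B^+$ be the values of $E$ and $B$ at $s_+$. With $\bar s=\max(s,S)$, we have
\begin{equation}
E=E^++S^kg,\qquad B=B^++kS^\varepsilon g,\qquad y^2\le2k\bar s^{\,\varepsilon}E^+,\qquad 0\le SB^+\le2\varepsilon E^+ . \label{convex}
\end{equation}
The first inequality follows from $E^+=\int_S^{s_+}[f(r)-f(S)]\,dr$ and $f'\le k\bar s^{\,\varepsilon}$. For the second, take $s\ge0$ and use $E^+=\int_S^s(s-r)f'(r)\,dr$ and $SB^+=\varepsilon\int_S^s(s-r)(S/r)f'(r)\,dr$. The case $s\ge S$ is immediate. If $s<S$, then $S(r-s)/r\le S-s$ for $s<r<S$, while $E^+\ge\frac12(S-s)\int_s^Sf'$ because $f'$ increases. Since $k\bar s^{\,\varepsilon}\le2$ for small $h$, we also have $y^2\le4E$.

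For a parameter $\Lambda$, let $q=\frac38\Gamma'^2$ when $X\ge0$ and $q=\min(\frac38\Gamma'^2,\Lambda)$ when $X<0$. Put $z_n=\sqrt{w_n'}\,y_n$, $\nabla z_n=z_{n+1}-z_n$, and
\[
\mathcal D=h\sum\left[h^{-2}(\nabla z_n)^2+(1+q_n)z_n^2+h^{-2}w_n'S_n^kg_n\right].
\]

\medskip
\noindent{\bf Lemma 1.} {\it There are $C,c_1,X_0,\Lambda_0>0$ such that, for every $\Lambda\ge\Lambda_0$ and every path with $|\lambda_\tau|+|\vartheta|\le1$,
\begin{equation}
D_\tau+D+c_1\mathcal D\le Ch\sum_{|X_n|\le X_0}y_n^2+C\left(\lambda_\tau^2+\vartheta^2+h^{2M+2}\right) \label{ly}
\end{equation}
whenever $h$, $|\lambda-1|$, $|H-\sqrt\pi|$, and $D$ are below a threshold that depends on $\Lambda$.}

\medskip
{\it Proof}. We have $\mu_n\dot\rho_n=y_{n-1}-y_{n+1}-\mathcal R_n$. Here $\mathcal R_n$ is $R_n$ times a power of $\lambda$, plus $\gamma h^3\mu_n(e_n\lambda_\tau S_n/\lambda-\vartheta\lambda^{e_n}\Phi_n')$. Since $we^{-2\Gamma}\le Ce^{-\Gamma/2}$, the bounds (\ref{res}) give
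\begin{equation}
h\sum w_n\mathcal R_n^2\le Ch^6\left(\lambda_\tau^2+\vartheta^2+h^{2M+2}\right). \label{res2}
\end{equation}
From $\dot E_n=y_n\dot\rho_n+\dot S_nB_n$, we obtain
\begin{equation}
h^{-2}\dot D=\sum\frac{w_{n+1}-w_n}{h}y_ny_{n+1}-\dot\xi\sum\mu_nw_n'E_n+\frac1h\sum\mu_nw_n\dot S_nB_n-\frac1h\sum w_ny_n\mathcal R_n . \label{id}
\end{equation}
We write $\|\cdot\|$ for the $\ell^2$ norm. The last term is at most $h^2\|z\|^2+h^{-4}\sum w_n\mathcal R_n^2$.

We will twice use an averaging rule. Let $t_n$ be periodic with zero mean, and let $|\phi|\le C\ell^2$ and $|\phi'|\le C\ell$. Summation by parts gives
\begin{equation}
h^2\Big|\sum t_n\phi(X_n)z_n^2\Big|\le Ch^2\ell^2\|z\|\|\nabla z\|+Ch^3\ell\|z\|^2\le h\|\nabla z\|^2+h^2\|z\|^2 . \label{avg}
\end{equation}

Consider the first term of (\ref{id}). Because $(\log w')'^2=a^2+O(1)$ and $(\log w')''=O(1)$, integrating $w'$ between neighboring nodes gives
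\[
w_{n+1}-w_n=h\Delta_n\sqrt{w_n'w_{n+1}'}\left[1+h^2\Delta_n^2a_n^2/24+O(h^2)\right].
\]
Now use $2z_nz_{n+1}=z_n^2+z_{n+1}^2-(\nabla z_n)^2$, and apply (\ref{avg}) to $t_n=\Delta_n^3+\Delta_{n-1}^3-6\gamma\mu_n$. Since every $\Delta_n$ is positive, the first term is at most
\begin{equation}
\tfrac12\sum\mu_nz_n^2\left[1+\tfrac14\gamma h^2a_n^2+Ch^2\right]-c_0\|\nabla z\|^2,\qquad c_0>0. \label{flux}
\end{equation}

For the second and third terms, note that $\dot\xi=1+O(h^2)$ and $k\dot S/S=h[\Gamma'+o(1)]\le\frac34ha$. By (\ref{convex}), their sum is at most
\[
-\sum\mu_nw_n'\left[(1-Ch^2)E_n^++\tfrac15S_n^kg_n\right].
\]
This is where the growth of $w$ ahead of the pulse controls the gaps. From the bracket we set aside $\gamma h^2E+\frac1{10}S^kg$. What remains is at least $\frac12y^2(1-Ch^2)$ at a bead. At a contact it is at least $\frac12y^2(1-Ch^2-\varepsilon\log\bar s)$, by (\ref{convex}) and $e^r\ge1+r$.

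To bound the logarithm, put $U_n=e^{q_n}y_n$. Since $\bar s^k=S^k+y_+$ and $q\le\frac34\Gamma$, we have $k\log\bar s\le-q+C+|U|$. Hence
\[
\varepsilon\log\bar s\le-\varepsilon q+Ch^2+\varepsilon|U| .
\]
We claim that $h\|U\|^2\le1$. The nodes with $X_n\ge0$ contribute at most $CD$. For the others, it suffices to show that $h\|y\|^2\to0$ when the four quantities in the lemma tend to zero. On $|X|\le X_1$, the contribution is at most $C(X_1)D$. On the same interval, $V(s)\ge V(S)-C(X_1)|y|$ by convexity, so the part of $H$ outside it is at most $\int_{|X|>X_1}G^2+o(1)$. As $y^2\le C[V(s)+V(S)]$ and $X_1$ is arbitrary, the claim follows. Using $\max z_n^2\le2\|z\|\|\nabla z\|$, we conclude that
\[
\varepsilon\sum\mu_nz_n^2|U_n|\le Ch^{3/2}\|z\|^{3/2}\|\nabla z\|^{1/2}\le\tfrac12c_0\|\nabla z\|^2+Ch^2\|z\|^2 .
\]

Finally, (\ref{avg}) with $t_n=(-1)^n\mu_n$ replaces the damping $\varepsilon q$ at the contacts by $2\gamma h^2q$ at all nodes. The $O(1)$ multiples of $z_n^2$ cancel, and we are left with
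\[
\tfrac12\gamma h^2\sum\mu_nz_n^2\left[\tfrac14a_n^2-2q_n+C\right],
\]
where $C$ is independent of $\Lambda$. We have $\frac14a^2=\frac32q$ for $X\ge1$, and $a$ is bounded for $X\le1$. For large $\Lambda$, the bracket is therefore below $-1-q/4$ outside a fixed interval $|X|\le X_0$. Multiplying (\ref{id}) by $1/(\gamma h)$ and using $w'\ge w$ and (\ref{res2}) gives (\ref{ly}). $\Box$

\bigskip
{\it The Linearized Limit}. In this section, $w$ is the limiting weight, for which $\Gamma'=X$. We consider the linearized log-KdV equation \cite{jp}
\begin{equation}
\eta_\tau=(L\eta)_X . \label{lin}
\end{equation}
By a solution we mean a distributional solution for $\tau\ge0$ such that, on finite time intervals, $\eta$ is bounded in $L^2(w\,dX)$ and $\iint w'[\eta_X^2+(1+X^2)\eta^2]$ is finite. We take the representative that is weakly continuous in $\tau$.

\medskip
\noindent{\bf Lemma 2.} {\it There are $C,\kappa_0>0$ such that every solution can be written as
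\[
\eta=A_1G+(A_2-2A_1\tau)G'+\eta^\perp,
\]
with constants $A_1$ and $A_2$, where $|A_1|+|A_2|+e^{\kappa_0\tau}\|\eta^\perp(\tau)\|_w\le C\|\eta(0)\|_w$.}

\medskip
{\it Proof}. Mollifying in $X$ and cutting off at infinity justifies the identity
\[
\frac{d}{d\tau}\int w\eta^2=-3\int w'\eta_X^2+\int\left[w'''+2Xw-(X^2-3)w'\right]\eta^2 .
\]
With $z=\sqrt{w'}\,\eta$, the right-hand side equals $-3\int z_X^2+\int[\frac14a^2-X^2+O(1+|X|)]z^2$. Hence
\[
\frac{d}{d\tau}\|\eta\|_w^2+c_2\int\left[z_X^2+(1+X^2)z^2\right]\le C\|\eta\|_w^2,\qquad c_2>0.
\]
Solutions are therefore unique and strongly continuous. The data for which a solution exists form a closed subspace, on which (\ref{lin}) defines a semigroup. The last inequality and the Aubin--Lions lemma show that this semigroup is compact for $\tau>0$.

For a compact semigroup, the generalized eigenfunctions with eigenvalue ${\rm Re}\,\sigma\ge0$ span a finite-dimensional space, and the semigroup decays exponentially on an invariant complement \cite[Sec.~V.3]{en}. Since $(LG)'=-2G'$, it remains to show that this space is spanned by $G$ and $G'$.

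Let $(L\eta)'=\sigma\eta$ with $\eta\ne0$ and ${\rm Re}\,\sigma\ge0$. As in \cite{cp}, we pass to the Fourier transform $\hat\eta(\zeta)=\int e^{-i\zeta X}\eta\,dX$. In our weighted space, it is analytic for ${\rm Im}\,\zeta>1/2$ and bounded on ${\rm Im}\,\zeta=1$. It satisfies
\begin{equation}
\hat\eta''=\left(\zeta^2-3+i\sigma/\zeta\right)\hat\eta, \label{ode}
\end{equation}
so it continues analytically to the real axis minus the origin. As ${\rm Re}\,\zeta\to\pm\infty$ in horizontal strips, (\ref{ode}) has solutions asymptotic to $\zeta e^{-\zeta^2/2}$ and $\zeta^{-2}e^{\zeta^2/2}$ \cite{olver}. Thus $\hat\eta$ has Gaussian decay at both ends of the real axis.

If $\sigma=0$, it follows that $\eta\propto G'$. The Jordan chain of $G'$ ends with $G$, because $\int G(L\eta)'\,dX=0$ for every $\eta\in L^2(w\,dX)$, whereas $\int G^2>0$.

Suppose that $\sigma\ne0$. At the regular singular point $\zeta=0$, the function $\hat\eta$ is continuous and $\hat\eta'=i\sigma\hat\eta(0)\log\zeta+{\rm const}+o(1)$, with $0\le\arg\zeta\le\pi$. Multiplying (\ref{ode}) by $\zeta G(\zeta)$ and integrating shows that $\hat\eta$ is orthogonal to $G$. Therefore
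\[
Q=\int\left[|\hat\eta'|^2+(\zeta^2-3)|\hat\eta|^2\right]d\zeta>0,
\]
since $Q=0$ would force $\hat\eta\propto\zeta G$ and $\sigma=0$. Now multiply (\ref{ode}) by the conjugate of $\hat\eta$, integrate over $|\zeta|>r$, and let $r\to0$. This gives
\[
Q+\pi\sigma|\hat\eta(0)|^2=-i\sigma\;{\rm p.v.}\!\int|\hat\eta|^2\,\frac{d\zeta}{\zeta},\qquad\text{so}\qquad Q\,{\rm Re}\,\sigma+\pi|\sigma|^2|\hat\eta(0)|^2=0 .
\]
Hence ${\rm Re}\,\sigma=0$ and $\hat\eta(0)=0$. The function $\hat\eta$ is then entire, and we may take $\eta$ to be a Schwartz function. Following Martel \cite{martel}, we use the dual variable $Y=L\eta$, which satisfies $\sigma Y=LY'$. Then
\[
0=2\,{\rm Re}\,\sigma\int X|Y|^2=-3\int\left[|Y'|^2+(X^2-1)|Y|^2\right].
\]
This forces $Y\propto G$, so $\sigma\eta=Y'\propto G'$. But then $Y=L\eta=0$ and $\eta=0$, a contradiction. $\Box$

\bigskip
{\it Nonlinear Stability}. We now transfer this decay to the lattice.

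\medskip
\noindent{\bf Lemma 3.} {\it There are $T,C_*,\delta_*>0$ with the following property. Suppose that $h$, $|\lambda_0-1|$, $|H-\sqrt\pi|$, and the value $D(0)$ at $(\lambda_0,\xi_0)$ are at most $\delta_*$. Put $d^2=D(0)+h^{2M}$. Then there is a path on $0\le\tau\le T$ that starts at $(\lambda_0,\xi_0)$ and satisfies
\[
D^{1/2}+|\lambda_\tau|+|\vartheta|\le C_*d,\qquad D(T)\le d^2/2 .
\]}

{\it Proof}. We choose $T$ and $C_*$ below, using only the constants in Lemmas 1 and 2. If no $\delta_*$ works, there is a sequence of counterexamples along which the four quantities tend to zero.

First take the uniform path $\lambda=\lambda_0$, $\vartheta=0$. By (\ref{ly}), Gronwall's inequality, and continuity in time, for any fixed $\tau_1$ and $\Lambda$ we eventually have
\begin{equation}
\sup_{\tau\le\tau_1}D+\int_0^{\tau_1}\mathcal D\,d\tau\le Ce^{C\tau_1}d^2, \label{gron}
\end{equation}
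with $C$ independent of $\Lambda$. The piecewise linear interpolant of $y_n/d$ at the points $X_n$ is thus bounded in $L^\infty_\tau L^2_X\cap L^2_\tau H^1_X$ on bounded sets.

Let $\phi$ be a smooth function of compact support and $\phi_n=(\mathcal A\phi)_n(X_n)$. Equations (\ref{lift}) and (\ref{res2}) give
\begin{equation}
\frac{d}{d\tau}\,h\sum\mu_n\phi_n\rho_n=h\sum\mu_n\left[\phi'''(X_n)y_n+\phi_n'\,\frac{(f_n'(S_n)-\dot\xi)\rho_n+B_n}{\gamma h^2}\right]+o(d). \label{weak}
\end{equation}
On the support of $\phi$, three facts hold.

(i) The ratio $(f_n'(S_n)-\dot\xi)/(\gamma h^2)$ tends to $1$ at beads and to $5-2X^2$ at contacts. Its average is $3-X^2$.

(ii) By (\ref{convex}), $h^{-2}\cdot h\sum B_n\le C(D+\mathcal D)$, whose time integral is $O(d^2)$.

(iii) We have $|\rho_n-y_n|\le Ch^2\ell|y_n|+g_n$ and $h\sum g_n\le CD$. Hence $h\sum|\rho_n-y_n|=o(d)$, uniformly in time.

It follows that $h\sum\mu_n\phi_n\rho_n/d$ has uniformly bounded variation in $\tau$. We apply Helly's theorem for a countable dense set of $\phi$. Together with (iii) and the $H^1$ bound, this gives a subsequence along which the interpolant converges strongly in $L^2_{\rm loc}$ to some $\eta$. In the limit, (\ref{weak}) reads $\frac{d}{d\tau}\int\phi\eta=\int[\phi'''+(3-X^2)\phi']\eta$, which is (\ref{lin}). Applying Fatou's lemma to (\ref{gron}) and letting $\Lambda\to\infty$ shows that $\eta$ is a solution in the sense of Lemma 2, with $\|\eta(0)\|_w\le C$.

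Take $A_1$, $A_2$, and $\eta^\perp$ from that lemma. Let $\chi(\tau)$ be a fixed smooth function with $\chi(0)=0$ and $\chi=1$ for $\tau\ge1$. With $\lambda_1=\lambda_0(1+A_1d)$, define a second path by
\[
\tilde\lambda=\lambda_0(1+A_1d\chi),\qquad \tilde\xi=\xi+\chi\left[(c_{\lambda_1}-c_{\lambda_0})t-A_2d/h\right].
\]
We have $|\tilde\lambda_\tau|+|\tilde\vartheta|\le Cd$ for $\tau\le1$, and both vanish afterward. Lemma 1 again gives $\tilde D\le Ce^{C\tau}d^2$.

For bounded $\tau\ge1$, we have $h(\tilde\xi-\xi)=d(2A_1\tau-A_2)+o(d)$. Therefore $[f_n(\tilde S_n)-f_n(S_n)]/d$ converges locally uniformly to $A_1G+(A_2-2A_1\tau)G'$, and $\tilde y/d\to\eta^\perp$ in $L^2_{\rm loc}$. Integrating (\ref{ly}) for the second path from $1$ to $T$ gives
\[
\limsup\frac{\tilde D(T)}{d^2}\le Ce^{-T}+C\int_1^Te^{\tau-T}e^{-2\kappa_0\tau}\,d\tau .
\]
The constants are independent of the sequence and of $T$. We choose $T$ so that the right-hand side is below $1/4$, and then choose $C_*$ to exceed the bounds just found on $[0,T]$. The second path then satisfies the lemma for late terms of the subsequence, which is a contradiction. $\Box$

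\medskip
To prove Theorem 1, start from $\lambda=1$ and $\xi=0$. For small $h$, condition (\ref{data}) gives $D(0)\le C\delta^2$ and $|H-\sqrt\pi|\le C\delta$. Iterating Lemma 3 yields
\[
D(iT)\le2^{-i}D(0)+h^{2M},\qquad |\lambda(iT)-1|\le C\left(\delta+ih^M\right).
\]
Since $H$ is conserved, the hypotheses of the lemma persist for $iT\le h^{1-M}$ if $\delta_0$ and $h$ are small. Together with $y^2\le4E$, this proves (\ref{main}). $\Box$

\bigskip
{\it Width and Speed}. Consider a node that the pulse reaches during $(M/\kappa)\log(1/h)\le\tau\le h^{1-M}$. While $|X_n|\le3$, Theorem 1 gives $|y_n|\le Ch^{M-1/2}$, and $\lambda$ and $V_s=\dot\xi$ are constant up to $O(h^M)$. We define the full width at half maximum (FWHM) as $V_s$ times the interval between the first and last half-maximum crossings of $f_n(s_n(t))$ during this passage. The profile has nonzero slope at half maximum. The FWHM therefore agrees with that of $f_n(\Phi_n)$ to relative order $h^{M-1/2}$, where $M$ is arbitrary.

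We now evaluate it for the $1:1$ dimer, for which the unit of length is one bead. Put $\theta_i=m_i/2$, so that $\theta_1+\theta_2=1$ and $\theta_1\theta_2=\nu$. Consider a symmetric traveling wave as a function of $x=x_n-ct$. Let $v_1$ and $v_2$ be the velocities of the two species, which are even in $x$. At the contact to the right of a bead of mass $m_1$, write the overlap as $s+o$ and the force as $F+\partial Z$, where $s$, $F$, and $Z$ are even and $o$ is odd. The other contact carries the mirror images. With $\mathsf S_i=\sinh(\theta_i\partial)/(\theta_i\partial)$ and $\mathsf C_i=\cosh(\theta_i\partial)$, Eq.~(\ref{chain}) becomes
\begin{gather}
cv_1=\mathsf S_1F+\mathsf C_1Z/\theta_1,\qquad cv_2=\mathsf S_2F-\mathsf C_2Z/\theta_2, \label{vel}\\
cs=\theta_1\mathsf S_1v_1+\theta_2\mathsf S_2v_2,\qquad c\,\partial o=\mathsf C_2v_2-\mathsf C_1v_1 . \notag
\end{gather}
Eliminating the velocities gives
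\begin{align}
c^2s&=(\theta_1\mathsf S_1^2+\theta_2\mathsf S_2^2)F+\mathsf KZ, \label{even}\\
c^2\partial o&=-\mathsf KF-(\mathsf C_1^2/\theta_1+\mathsf C_2^2/\theta_2)Z, \label{odd}
\end{align}
where $\mathsf K=\mathsf S_1\mathsf C_1-\mathsf S_2\mathsf C_2=\frac23(\theta_1-\theta_2)\partial^2+O(\partial^4)$.

For the series (\ref{series}), $\partial=O(h)$ and $o=O(h^2)$, so (\ref{odd}) gives $Z=O(h^2)$. The odd parts of the force and the overlap are thus $O(h^3)$. It follows that $s=F^{1/k}+O(h^6)$ and $Z=-\frac23\nu(\theta_1-\theta_2)\partial^2F+O(h^4)$. Equation (\ref{even}) reduces to
\begin{equation}
c^2F^{1/k}=F+I\partial^2F+J\partial^4F+O(h^6),\qquad I=\frac{1-3\nu}3,\qquad J=\frac{2(1-15\nu+45\nu^2)}{45}. \label{red}
\end{equation}

We use the scaling symmetry to set $F(0)=1$, leaving $c$ to be determined. Because $L$ has no even kernel, (\ref{red}) fixes $F$ uniquely through order $h^3$. Substitute $F=\exp(-\phi_2x^2/2-\phi_4x^4/4)$, with $\phi_2=O(\varepsilon)$ and $\phi_4=O(\varepsilon^3)$, and let $\bar\varepsilon=\varepsilon/k$. To the required order, the coefficients of $1$, $x^2$, and $x^4$ give
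\[
c^2=1-I\phi_2+3J\phi_2^2,\qquad
\tfrac12c^2\bar\varepsilon\phi_2=I\phi_2^2-3I\phi_4-6J\phi_2^3,\qquad
\tfrac14\bar\varepsilon\phi_4+\tfrac18\bar\varepsilon^2\phi_2^2=2I\phi_2\phi_4+J\phi_2^4 .
\]
With $\Xi=I-2J/I$, the solution is
\[
1/\phi_2=2I/\varepsilon+2\Xi+O(\varepsilon),\qquad \phi_4/\phi_2^3=\Xi/3+O(\varepsilon).
\]
The squared FWHM of $F$ is $8\ln2/\phi_2-8(\ln2)^2\phi_4/\phi_2^3+O(\varepsilon)$. The odd part of the force shifts both crossings equally at order $h^3$ and does not affect this result. Finally, (\ref{vel}) gives $cv_1=F+\kappa_1\partial^2F+O(h^4)$, with $\kappa_1$ as stated below. To leading order, this increases the variance of the Gaussian by $2\kappa_1$. We have proved the following.

\medskip
\noindent{\bf Theorem 2.} {\it Take $M\ge7$, and consider the solutions of Theorem 1 in the time window above. For every interlaced chain, the FWHM $W$ at each node satisfies
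\begin{equation}
W^2=\frac{32\gamma\ln2}{k-1}\left[1+O\big(\sqrt{k-1}\big)\right], \label{gen}
\end{equation}
and the series (\ref{series}) gives its expansion to any order as $M$ increases. For a $1:1$ dimer, the widths of the contact force and of the velocity of the beads of mass $m_1$ satisfy
\begin{align}
W_F^2&=16\ln2\left[\frac{1-3\nu}{3(k-1)}+\Big(1-\frac{\ln2}6\Big)\frac{1+30\nu-135\nu^2}{15(1-3\nu)}\right]+O(k-1), \label{wf}\\
W_1^2&=W_F^2+16\kappa_1\ln2+O(k-1),\qquad \kappa_1=\frac{1-4\omega+4\omega^2}{6(1+\omega)^2}. \label{wv}
\end{align}
The speed and the peak force $F_m$ are related by
\begin{equation}
V_s^2=F_m^{(k-1)/k}\left[1-\frac{\bar\varepsilon}2-\frac{J\bar\varepsilon^2}{4I^2}+O(\varepsilon^3)\right]. \label{speed}
\end{equation}}

Part of this mass dependence is exact for all $k>1$. Equations (\ref{even}) and (\ref{odd}) hold for any symmetric solitary wave with exponentially decaying profiles. Integrating (\ref{odd}) gives $\int Z=0$, so the centroid of the force lies at $x=0$. The zeroth and second moments of (\ref{even}) are then $c^2\int s=\int F$ and $c^2\int x^2s=\int x^2F+2I\int F$. Hence the normalized second moments of the overlap and the force obey
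\begin{equation}
\langle x^2\rangle_{\rm overlap}-\langle x^2\rangle_{\rm force}=\frac{2(1-\omega+\omega^2)}{3(1+\omega)^2}. \label{exact}
\end{equation}
This relation involves no approximation. In particular, it constrains Hertzian waves such as those computed in \cite{jsv}.

\bigskip
{\it Comparison with the long-wavelength approximation}. The LWA of \cite{porter} predicts the velocity profile $\cos^{2/\varepsilon}(\beta x)$ for the beads of mass $m_1$. Denote the three coefficients of its Eq.~(5) by $G_0$, $H_0$, and $I_0$, with unit bead spacing. Substituting the profile into that equation gives $\beta^{-2}=4(G_0+H_0+I_0)/\varepsilon^2$, where
\[
I_0=I,\qquad G_0+H_0=\frac{\varepsilon(3+2\omega-2\omega^2)+\varepsilon^2}{6(1+\omega)^2}.
\]
The predicted FWHM therefore satisfies
\begin{equation}
W_{\rm LWA}^2=16\ln2\left[\frac{1-3\nu}{3(k-1)}+\frac{3+2\omega-2\omega^2}{6(1+\omega)^2}-\frac{I\ln2}6\right]+O(k-1). \label{lwa}
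\end{equation}

The leading terms of (\ref{wv}) and (\ref{lwa}) agree, so Theorem 2 proves the leading-order mass dependence proposed in \cite{porter}. The constant terms do not agree. At $\omega=1$, the constant in brackets is $\frac18-\frac{\ln2}{72}$ in the LWA, whereas the true value is $\frac7{120}-\frac{\ln2}{360}$. Both constants are rational functions of $\omega$, so they coincide for at most finitely many mass ratios. The term $J\partial^4F$ in (\ref{red}), which lies beyond the truncation of the LWA, contributes at this order.

A single arch of the LWA profile, used as initial data at all nodes, satisfies (\ref{data}) for small $k-1$. Indeed, it converges pointwise to $G$ and is bounded by $\exp[-(1+O(\varepsilon))X^2/2]$. By Theorems 1 and 2, it relaxes to a pulse whose width is (\ref{wv}) rather than (\ref{lwa}).

\bigskip
{\it Conclusions}. We proved that interlaced periodic chains without precompression carry attracting pulses that outlive every power of $1/(k-1)$, and we determined their width and speed to all orders. The result covers $1:1$ dimers of every mass ratio, and Eq.~(\ref{gen}) extends the width law to longer cells. It requires $k$ to be sufficiently close to $1$, and the compactness argument gives no explicit threshold. We therefore do not claim that Theorems 1 and 2 reach $k=3/2$, although the identity (\ref{exact}) does. Stability at the Hertzian exponent, the true radiation rate, and the behavior of chains that are not interlaced are natural next problems.

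\end{document}
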